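# WIMPy baryogenesis with sterile neutrinos and no heavy annihilation product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the annihilation of dark matter into two light sterile neutrinos can both generate the baryon asymmetry and fix the relic density, in standard cosmology and with no other annihilation channel. The mediator is a narrow complex scalar with lepton number two, which oscillates into its antiparticle before decaying. The CP asymmetry can then approach 1/2, while approximate lepton number conservation suppresses the washouts that lack a Boltzmann factor. We derive the Boltzmann equations to all orders in the oscillation and obtain a closed lower bound on their solution. For dark matter masses of 2, 4 and 10 TeV, couplings below 0.3 and the observed relic density, the bound is 40 or more times the observed baryon asymmetry. Without adding fields, this removes from helicitogenesis the heavy neutrino, the upper limit of 100 GeV on the light one, and the order one couplings. The price is a mediator mass a few per cent above twice the dark matter mass.

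**Keywords:** Baryogenesis, Dark matter, Neutrino masses, Resonant CP violation

## 1 Introduction

The Standard Model (SM) explains neither the Dark Matter (DM) nor the Baryon Asymmetry of the Universe (BAU). Normalized to the entropy density, their abundances are $m_\chi Y_\chi\simeq0.44$ eV and $Y_B\simeq8.7\times10^{-11}$ [1], where $m_\chi$ is the DM mass. WIMPy Baryogenesis (WB) obtains both from the freeze out of one CP-violating annihilation [2].

The main obstacle is washout. The rescattering that supplies the CP even phase also erases the asymmetry, and at TeV temperatures it is usually much faster than the expansion. The standard remedy is an annihilation product of mass $M\gtrsim(0.5-1)\,m_\chi$, which makes the washout decouple exponentially [2–4].

In the helicitogenesis model of Racker and Rius [5] that product is a Majorana neutrino $N$. The reaction $\chi\chi\to N\nu$ leaves a helicity asymmetry in a second sterile neutrino $\nu$, and the two neutrinos also give mass to the SM ones. Besides the heavy $N$, the model requires:

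- a mass $m\ll100$ GeV for $\nu$;
- order one couplings, between 1.5 and 1.8 in its benchmark;
- couplings of the mediators to $\nu\nu$ that are some three orders of magnitude smaller.

Later work has avoided the heavy product by adding other ingredients. Annihilation into SM leptons has been used in models with new electroweak multiplets [6, 7]. The closest to ours is [6], which works near a triplet resonance and reports DM masses down to 600 GeV. There the relic density is set by gauge interactions, and the lepton number violating channel is subdominant. A light product is also possible if a feebly coupled partner of the DM triggers a late re-annihilation [8]. A recent study of WB near a single resonance keeps a vector-like doublet above 1 TeV and takes the CP asymmetry as an input [9].

Another option is to make two mediators almost degenerate. It was noted in [2] that this enhances the CP asymmetry. Bernal et al. [3, Sec. 2.1] asked whether it could replace the heavy product. Their rough estimates suggested that couplings small enough to avoid washout would leave too much DM, and they left the question open.

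In this work we answer it affirmatively, using only the fields of [5]. To our knowledge this is the first realization of WB in which one annihilation channel into light singlets sets both abundances during an ordinary freeze out. We build on three known ideas: CP violation in the mixing of unstable states [10, 11], the suppression of washout by an approximate lepton number [12], and resonant freeze out [13].

In section 2 we present the model. In section 3 we derive the Boltzmann Equations (BEs), bound their solution and give benchmark points. Section 4 discusses two variants, and section 5 contains our conclusions.

## 2 The mechanism and a WIMPy leptogenesis model

We add three singlets to the SM: a Majorana fermion $\chi$, stabilized by a $Z_2$ symmetry, a complex scalar $S=(S_1+iS_2)/\sqrt2$, and a Dirac neutrino $\nu$. The Lagrangian is

$$
\begin{aligned}
-\mathcal L={}&-\mathcal L_{SM}-\mathcal L_{kin}+\tfrac12m_\chi\bar\chi\chi+m\,\bar\nu\nu+m_S^2|S|^2+V_4+\tfrac12g\,S_1\bar\chi i\gamma_5\chi\\
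&+\Big\{\tfrac12\lambda\,S^*\overline{\nu^c}P_R\nu+\tfrac12b\,S^2+h_\alpha\bar\ell_\alpha\tilde HP_R\nu+h'_\alpha\bar\ell_\alpha\tilde HP_R\nu^c+{\rm h.c.}\Big\}.
\end{aligned}\tag{2.1}
$$

We assign lepton numbers $L(\nu)=1$, $L(S)=2$ and $L(\chi)=0$. Then $L$ is broken only by $g$, $b$ and $h'$. The term $V_4$ contains small $L$-conserving quartics that play no role here. The most general pseudoscalar coupling of $\chi$ to $S_{1,2}$ can be brought to the form shown by rephasing $S$.

A Dirac fermion is a pair of degenerate Majorana fermions. Hence (2.1) is a special case of the Lagrangian of [5], with two light sterile neutrinos and no heavy one.

For $m\ll m_\chi$ the widths for $S\to\nu\nu$ and $S_1\to\chi\chi$ are

$$
\Gamma_\nu=\frac{\lambda^2m_S}{32\pi},\qquad\Gamma_\chi=\frac{g^2\beta\,m_S}{16\pi},\qquad\beta=\sqrt{1-\frac4{r^2}},\qquad r\equiv\frac{m_S}{m_\chi}.\tag{2.2}
$$

Writing $b=\omega m_Se^{i\phi}$, the two scalar masses differ by $\omega$, and $\phi$ is the CP odd phase.

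The mechanism works as follows. Two DM particles fuse into $S_1$, an equal superposition of $S$ and $\bar S$. This state oscillates with frequency $\omega$ and decays unequally into $\nu\nu$ and $\bar\nu\bar\nu$. The two final states have opposite helicities, so a helicity asymmetry is generated, as in [5]. Here it is also a lepton number that the mass $m$ conserves. The Yukawa couplings $h_\alpha$ pass it to the SM leptons, and the sphalerons convert part of it into baryon number.

Away from the pole, the dangerous washout $\nu\nu\leftrightarrow\bar\nu\bar\nu$ needs an insertion of $b$, so its rate carries a factor $\omega^2/m_S^2$. On the pole this factor is absent, but the rate is proportional to $e^{-m_S/T}$. The mediator therefore provides the Boltzmann suppression that $N$ provided in [5].

The parameters take the following values.

- $m_\chi$: a few TeV, so that the asymmetry is produced before the sphalerons freeze out at $T_{sfo}\simeq132$ GeV [14].
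- $m_S$: slightly above $2m_\chi$. We use $r=2.05$ and $2.1$.
- $g,\lambda$: between about 0.1 and 0.3, as fixed by the relic density.
- $\omega$: comparable to the widths, within a wide range found in section 3.
- $m$: the ratio $m/T$ enters only through a mild spectator effect. We take $m=200$ GeV.
- $h_\alpha$: large enough to thermalize the annihilation products. We take $h\equiv(\sum_\alpha|h_\alpha|^2)^{1/2}=10^{-2}$, with all three flavours in equilibrium.

Two further points must be checked.

**(i) Neutrino masses.** The couplings $h$ and $h'$ form the minimal linear seesaw. It gives two massive SM neutrinos, with masses adding up to $2hh'v^2/m$, and it can fit the oscillation data [15]. With $v=174$ GeV this requires $h'\simeq2\times10^{-11}$. The active-sterile mixing is $h^2v^2/m^2\simeq8\times10^{-5}$, which is allowed for the normal ordering with a small electron component [16].

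The direct washout due to $h'$ has a rate below $h'^2T\sim10^{-6}H$, where $H$ is the Hubble rate. The two components of $\nu$ are also split, by $\Delta m\lesssim0.05$ eV. This gives a washout rate of order $\Delta m^2/\Gamma_h$ [12], where $\Gamma_h\sim10^{-2}h^2T$ is the Yukawa interaction rate. It is at most about $10^{-3}H$, so we neglect both effects. The $\nu$ decay long before nucleosynthesis.

**(ii) Radiative stability.** The degeneracy of the scalars is protected by $L$. The $\chi$ loop contributes to $\omega$ an amount of order

$$
\frac{g^2m_S}{16\pi^2}=\frac{\Gamma_\chi}{\pi\beta}\sim\Gamma_\chi .\tag{2.3}
$$

Thus $\omega\sim\Gamma_\chi$ is the natural size of the splitting. We define all parameters on the $S$ mass shell.

A Majorana mass $\mu$ for $\nu$, or a tadpole for $S$, violates $L$ by two units. Apart from the tiny $h'$, it needs a closed $\chi$ loop with an odd number of pseudoscalar vertices. By parity such a loop is proportional to the Levi-Civita tensor, so it vanishes with fewer than five vertices. Power counting then gives $\mu\sim(g\lambda/16\pi^2)^5m_\chi\lesssim10^{-13}$ GeV. This is far below the value $\sqrt{\Gamma_hH}\sim10^{-9}$ GeV at which it would matter. Section 4.1 gives a variant in which an exact symmetry does the same job.

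## 3 Dynamics and evolution equations for the asymmetry

We use Maxwell–Boltzmann statistics in the reaction rates. We treat the resonance as narrow, which means that $\Gamma_\nu$, $\Gamma_\chi$ and $\omega$ are much smaller than $T$ and $m_S-2m_\chi$. The $\nu$ are in kinetic equilibrium, with chemical potential $\xi T$. These assumptions are checked at the end of the section.

Let $z=m_\chi/T$ and $z_s=m_\chi/T_{sfo}$. With $g_*=110.25$, the entropy density is $s=48.4\,T^3$, and

$$
H=\frac{H_1}{z^2},\qquad H_1=\frac{1.428\times10^{-18}\,m_\chi^2}{\rm GeV},\qquad Y_{eq}=c\,z^2K_2(z),\qquad c=2.095\times10^{-3},
$$

where $Y_{eq}$ is the equilibrium DM abundance.

**Spectator processes.** The only slowly varying charge is $Q=L_{SM}+L_\nu-B$. We write

$$
Y_Q=C\,Y_0\,\xi,\qquad Y_0=\frac{T^3}{6s}=3.45\times10^{-3}.
$$

The equilibrium conditions of [17], together with $\mu_\nu=\mu_\ell+\mu_H$, give $Y_B=-\frac{28}{11}Y_0\xi$ and $C=\frac{79}{11}+c_\nu$ in the symmetric phase. Here $0<c_\nu\le2$ is the contribution of $\nu$. In the broken phase the numerators 28 and 79 become 36 and 111. In both phases

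$$
C\ge\tfrac{79}{11},\qquad|Y_B|\ge0.27\,|Y_Q| ,\tag{3.1}
$$

and $Y_B$ and $Y_Q$ have opposite signs.

**Resonant processes.** In the $(S,\bar S)$ basis, the mass and width matrices are

$$
\mathbf M=m_S+\tfrac12\omega\,(\sigma_x\cos\phi+\sigma_y\sin\phi),\qquad\mathbf\Gamma=\Gamma_\nu+\Gamma_\chi P,\qquad P=\tfrac12(1+\sigma_x).
$$

We write the matrix of scalar occupation numbers as $e^{-E/T}\rho$ and define $y=Y_\chi^2/Y_{eq}^2$. The kinetic equation [18], in the proper time of the scalar, is

$$
\dot\rho=-i[\mathbf M,\rho]-\tfrac12\{\mathbf\Gamma,\rho\}+X,\qquad X=\Gamma_\nu\,e^{2\xi\sigma_z}+\Gamma_\chi\,y\,P .\tag{3.2}
$$

The production term $X$ is fixed by detailed balance.

The widths exceed $H$ by more than twelve orders of magnitude, and the scalars are much rarer than $\chi$. We may therefore set $\dot\rho=0$. The stationary solution equals $\int\frac{dE}{2\pi}\,GXG^\dagger$, with $G=(E-\mathbf M+i\mathbf\Gamma/2)^{-1}$. It is thus the resummed Breit–Wigner rate, in which each on-shell contribution is counted exactly once.

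Put $\rho=\rho_0+\vec\rho\cdot\vec\sigma$ and define

$$
\bar\Gamma=\Gamma_\nu+\tfrac12\Gamma_\chi,\qquad j=\tfrac12\Gamma_\chi\,(y-\rho_0-\rho_x).
$$

The four components of (3.2) become

$$
\begin{aligned}
\Gamma_\nu\rho_0&=\Gamma_\nu\cosh2\xi+j, &\Gamma_\nu\rho_x&=j+\omega\sin\phi\,\rho_z,\\
\bar\Gamma\rho_y&=-\omega\cos\phi\,\rho_z, &\bar\Gamma\rho_z&=\Gamma_\nu\sinh2\xi+\omega(\cos\phi\,\rho_y-\sin\phi\,\rho_x).
\end{aligned}\tag{3.3}
$$

Eliminating $\rho_x$ and $\rho_y$ from the last equation gives $\rho_z=(\Gamma_\nu/D)\sinh2\xi+\epsilon j/\Gamma_\nu$, where

$$
\epsilon=-\frac{\omega\sin\phi}{D},\qquad D=\bar\Gamma+\frac{\omega^2\cos^2\phi}{\bar\Gamma}+\frac{\omega^2\sin^2\phi}{\Gamma_\nu}.\tag{3.4}
$$

Inserting the solution in the definition of $j$ yields

$$
j=\tfrac12\Gamma_A\,(y-\cosh2\xi+\epsilon\sinh2\xi),\qquad\frac1{\Gamma_A}=\frac1{\Gamma_\nu}+\frac1{\Gamma_\chi}-\frac{\epsilon^2D}{2\Gamma_\nu^2}.\tag{3.5}
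$$

The integral over scalar momenta, including time dilation, gives a factor $n_*=m_S^2TK_1(rz)/2\pi^2$. The net number of $\chi\chi$ fusions per unit time and volume is $2n_*j$, and each removes two DM particles. The net difference between decays into $\nu\nu$ and into $\bar\nu\bar\nu$ is $2n_*\Gamma_\nu(\rho_z-\sinh2\xi)$, and each carries two units of $Q$. Therefore

$$
szH\frac{dY_\chi}{dz}=-4n_*j,\qquad szH\frac{dY_Q}{dz}=4n_*\big(\epsilon j-\Gamma_W\sinh2\xi\big),\qquad\Gamma_W=\Gamma_\nu\Big(1-\frac{\Gamma_\nu}{D}\Big).\tag{3.6}
$$

The source vanishes in equilibrium, as CPT and unitarity demand, and $\epsilon$ is the CP asymmetry per annihilation. It depends on ratios of rates and not on the overall size of the couplings. Since $D\ge\bar\Gamma+\omega^2/\bar\Gamma\ge2\omega$, we have $|\epsilon|\le1/2$. The limit is approached for $\phi=\pi/2$ and $\omega=\Gamma_\nu\gg\Gamma_\chi$.

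In the epoch of interest $|\xi|\lesssim10^{-5}$, so we can linearize in $\xi$. In the equation for $Y_\chi$, the $\xi$ terms only shift the equilibrium abundance by a relative amount of this order, and we drop them. In the equation for $Y_Q$ we keep them by eliminating $j$ in favour of $dY_\chi/dz$. The BEs are then

$$
\frac{dY_\chi}{dz}=-A\,(Y_\chi^2-Y_{eq}^2),\qquad\frac{dY_Q}{dz}=-\epsilon\frac{dY_\chi}{dz}-(w_S+w_\chi+w_4)\,Y_Q,\tag{3.7}
$$

with

$$
A=\frac{r^2\Gamma_A}{cH_1}\,\frac{K_1(rz)}{zK_2(z)^2},\qquad w_S=\frac{4\Gamma_W}{\Gamma_A\,CY_0}\,A\,Y_{eq}^2 .\tag{3.8}
$$

The terms $w_\chi$ and $w_4$ are the off-shell washouts, which we bound next.

**Off-shell washouts.** For a process with squared centre of mass energy $\hat s$, the reaction density is

$$
\gamma=\frac{T}{64\pi^4}\int d\hat s\,\sqrt{\hat s}\,K_1\!\Big(\frac{\sqrt{\hat s}}{T}\Big)\,\hat\sigma,\qquad\hat\sigma=\frac1{8\pi\hat s}\int dt\sum|\mathcal M|^2 .
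$$

We neglect $m$ here, because the typical $\nu$ energies in these integrals are several times $T$.

The only $2\to2$ washout with a single Boltzmann factor $e^{-z}$ is $\chi\nu\leftrightarrow\chi\bar\nu$. Its squared amplitude is

$$
\sum|\mathcal M|^2=\frac{g^2\lambda^2t^2}{(m_S^2-t)^2}\le\frac{g^2\lambda^2t^2}{m_S^4}.
$$

Let $k=\sqrt{\hat s}-m_\chi$. Then $|t|\le(\hat s-m_\chi^2)^2/\hat s\le4k^2$, so $\hat\sigma\le8g^2\lambda^2k^6/(3\pi\hat s\,m_S^4)$. Using $K_1(z+x)\le K_1(z)e^{-x}$ we find

$$
\gamma\le\frac{60\,g^2\lambda^2T^8K_1(z)}{\pi^5m_S^4}.
$$

This process removes charge at the rate $4\gamma\xi$ per unit volume.

The only $2\to2$ washout with no Boltzmann factor is $\nu\nu\leftrightarrow\bar\nu\bar\nu$. Each of its three channels contains one insertion of $b$. Well below the pole,

$$
|\mathcal M|\le\frac{\lambda^2\omega_0}{m_S^3}\,(\hat s+|t|+|u|)=\frac{2\lambda^2\omega_0\,\hat s}{m_S^3}.
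$$

Here $\omega_0$ is the off-shell value of $\omega$, which differs from it by the amount (2.3). The bound is generous, since the three channels cancel at this order by Fermi statistics.

We include a factor $1/4$ for identical particles and use $\int_0^\infty x^6K_1(x)\,dx=384$. This gives $\gamma\le3\lambda^4\omega_0^2T^8/(2\pi^5m_S^6)$. The process changes $Q$ by four units and removes charge at the rate $16\gamma\xi$.

Altogether,

$$
w_\chi\le\frac{1440\,g^2\lambda^2m_\chi K_1(z)}{\pi^5Cr^4H_1z^4},\qquad w_4\le\frac{144\,\lambda^4\omega_0^2}{\pi^5Cr^6m_\chi H_1z^4}.\tag{3.9}
$$

We have omitted a factor $Y_\chi/Y_{eq}$ in $w_\chi$, which departs from one only when $w_\chi$ is already negligible. Denote the right-hand sides of (3.9), with $C=79/11$, by $\bar w_\chi$ and $\bar w_4$. Their integrals from any $z_1$ to infinity are at most

$$
\tau_\chi=\bar w_\chi(z_1),\qquad\tau_4=\tfrac13z_1\bar w_4(z_1).\tag{3.10}
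$$

**A lower bound on the BAU.** Starting from zero asymmetry, the solution of (3.7) is

$$
Y_Q(z_s)=\epsilon\int_0^{z_s}dz\,\Big(-\frac{dY_\chi}{dz}\Big)\exp\Big[-\int_z^{z_s}(w_S+w_\chi+w_4)\,dz'\Big].\tag{3.11}
$$

Since $Y_{eq}$ decreases, $Y_\chi$ cannot cross it from above. Hence $Y_\chi\ge Y_{eq}$ and $dY_\chi/dz\le0$. The integrand is non-negative, and we obtain a lower bound by keeping only $z\ge z_1$. We choose $z_1=14$ and assume $z_s>z_1$.

The logarithmic derivative of $AK_2/K_1$ is $-(r-2)-1/(2z)+O(z^{-2})$. The last term is about $2/z^2$, so this function decreases for $z\ge z_1$. Moreover $dY_{eq}/dz=-(K_1/K_2)Y_{eq}$. Changing variable from $z'$ to $Y_{eq}$, and writing $Y_s=Y_{eq}(z_s)$, we get

$$
\int_z^{z_s}w_S\,dz'\le\frac{Y_{eq}(z)^2-Y_s^2}{Y_*^2}\le\frac{Y_\chi(z)^2-Y_s^2}{Y_*^2},\qquad Y_*^2\equiv\frac{79}{11}\,\frac{Y_0\,\Gamma_A\,K_1(z_1)}{2\,\Gamma_W\,A(z_1)\,K_2(z_1)}.\tag{3.12}
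$$

Now use $Y_\chi$ as the integration variable in (3.11). It runs from $Y_s+\delta$ to at least $Y_{eq}(z_1)$, where $\delta\equiv Y_\chi-Y_{eq}$ is evaluated at $z_s$. Extending the range down to $Y_s$ adds at most $\delta$ to the integral. With (3.1) we arrive at our main result,

$$
\boxed{\;|Y_B|\ \ge\ 0.27\,|\epsilon|\,e^{-\tau_\chi-\tau_4}\,\big(Y_*F-\delta\big),\qquad F=\frac{\sqrt\pi}{2}\,e^{u_s^2}\,\big({\rm erf}\,u_1-{\rm erf}\,u_s\big)\;}\tag{3.13}
$$

where $u_1=Y_{eq}(z_1)/Y_*$, $u_s=Y_s/Y_*$ and $Y_{eq}(14)=1.30\times10^{-7}$. The BAU is positive for $\sin\phi>0$.

The term $\delta$ is negligible. From (3.7), $d\delta/dz\le(1-2A\delta)Y_{eq}$, so $\delta$ cannot grow beyond $1/(2A)$. For the points below this gives $Y_\chi-Y_{eq}<3\times10^{-12}$ up to $z=26$. At later times $Y_\chi$ itself is below $10^{-11}$.

**Relic density and benchmark points.** For large $z$,

$$
A=A_0\,z^{-1/2}e^{-(r-2)z}R(z),\qquad A_0=\sqrt{\frac2\pi}\,\frac{r^{3/2}\Gamma_A}{cH_1},\qquad R\simeq\frac{1+\frac{3}{8rz}}{\big(1+\frac{15}{8z}+\frac{105}{128z^2}\big)^2}.
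$$

Define $z_f$ by $A(z_f)Y_{eq}(z_f)=1$. The usual freeze out approximation [13] gives the relic abundance

$$
\frac1{Y_\infty}\simeq\int_{z_f}^\infty A\,dz=A_0\,\bar R\,\sqrt{\frac{\pi}{r-2}}\;{\rm erfc}\sqrt{(r-2)z_f}\,.\tag{3.14}
$$

The weighted mean $\bar R$ of $R$ is 0.90 for $r=2.1$ and 0.915 for $r=2.05$.

For the benchmarks we set $\Gamma_\nu=\Gamma_\chi=\omega\equiv\Gamma$ and $\phi=\pi/2$. Then

$$
D=\tfrac52\Gamma,\qquad\epsilon=-\tfrac25,\qquad\Gamma_A=\tfrac59\Gamma,\qquad\Gamma_W=\tfrac35\Gamma .
$$

We choose $\Gamma$ to reproduce the DM density and take $\omega_0=3\Gamma$ to cover the shift (2.3). Every entry of Table 1 follows from the formulas above, with no numerical solution of the BEs.

| | I | II | III |
|---|---|---|---|
| $m_\chi$ [TeV] | 2 | 4 | 10 |
| $r$ | 2.10 | 2.10 | 2.05 |
| $\Gamma$ [GeV] | 0.36 | 3.1 | 7.2 |
| $\lambda$ | 0.093 | 0.19 | 0.19 |
| $g$ | 0.12 | 0.25 | 0.28 |
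| $A_0/10^{13}$ | 4.06 | 8.74 | 3.13 |
| $z_f$ | 26.0 | 26.7 | 27.0 |
| $m_\chi Y_\infty$ [eV] | 0.43 | 0.44 | 0.44 |
| $A(14)/10^{12}$ | 2.09 | 4.50 | 3.25 |
| $Y_*/10^{-8}$ | 7.03 | 4.79 | 5.64 |
| $F$ | 0.470 | 0.886 | 0.885 |
| $\tau_\chi$ | 0.011 | 0.099 | 0.055 |
| $\tau_4$ | 0.001 | 0.121 | 0.044 |
| **Lower bound on $Y_B$** | $3.5\times10^{-9}$ | $3.6\times10^{-9}$ | $4.8\times10^{-9}$ |

*Table 1. Benchmark points. The observed asymmetry is $8.7\times10^{-11}$.*

The asymmetry is continuous in $\omega$ and vanishes at $\omega=0$. As $\omega$ is lowered, $\Gamma$ needs to change by at most 11% to keep $\Gamma_A$, and hence the relic density, fixed. For each of the three masses there is therefore a point that reproduces both observed abundances.

The splitting does not have to be close to the width. Keep $\Gamma_\nu=\Gamma_\chi$ and $\phi=\pi/2$, and let $x=\omega/\Gamma$. Then

$$
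|\epsilon|=\frac{2x}{3+2x^2},\qquad\frac{\Gamma_A}{\Gamma}=\frac{3+2x^2}{6+3x^2},\qquad\frac{\Gamma_W}{\Gamma}=\frac{1+2x^2}{3+2x^2}.
$$

For point I at fixed $\Gamma_A$, the bound stays above the observed value throughout $0.02\lesssim x\lesssim50$.

These formulas also show why the difficulty raised in [3] does not arise. The resonant washout does not need to be weak at the start. It is proportional to $Y_\chi^2$, whereas the annihilation rate per DM particle is proportional to $Y_\chi$. It therefore ends at $Y_\chi\sim Y_*\simeq0.15\sqrt{Y_\infty}$ for $r=2.1$, when the DM is still more than $10^5$ times as abundant as today. Almost all of that excess annihilates afterwards, with a CP asymmetry of order one.

**Validity of the approximations.** The following checks are order of magnitude estimates.

- *Narrow width.* At the benchmarks, $\Gamma/T$ and $\Gamma/(m_S-2m_\chi)$ are at most about 2% up to freeze out.
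- *Thermalization of $\nu$.* The neutrinos are emitted with $E\simeq m_S/2$ and must thermalize before they are reabsorbed. Inverse decays absorb them at the rate $\lambda^2Te^{-m_S/2T}/4\pi$. Their Yukawa decays and scatterings have a rate of order $10^{-2}h^2\max(m,T)^2/E$ (see [19] for the thermal rates). At $z_1$ the second rate is at least 40 times the first, and the ratio grows rapidly afterwards.
- *Kinetic equilibrium of $\chi$.* The $\chi\nu$ amplitude given above yields a momentum relaxation rate $\langle n_\nu\sigma|t|\rangle/(6m_\chi T)\sim10^2g^2\lambda^2T^8/(m_\chi^3m_S^4)$. At $z_f$ this is of order $10^3H$, reduced by a factor of a few by recoil and by $m$. A departure from kinetic equilibrium would not alter the equation for $Y_Q$ in (3.7), because $\epsilon$ does not depend on momentum. It would change the value of $\Gamma$ required by the relic density. Even if $\Gamma$ had to be doubled, all three bounds would remain above the observed BAU.

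## 4 Other realizations

### 4.1 Dark matter charged under a discrete lepton number

Replace $\chi$ by two degenerate Majorana fermions $\chi_{1,2}$, coupled to $S_1$ with strengths $+g$ and $-g$. Together they form a Dirac fermion. For $h'=0$ the Lagrangian then has an exact $Z_4$ symmetry. It multiplies all leptons by $i$, reverses the sign of $S$, and exchanges $\chi_1$ and $\chi_2$.

This symmetry allows $b$, but it forbids the tadpole and all Majorana neutrino masses to every order. It also keeps the abundances of $\chi_1$ and $\chi_2$ equal, so the DM stores no asymmetry. Equations (3.2)–(3.7) hold unchanged, with $\Gamma_\chi$ the total width into DM and $Y_{eq}$ doubled. The same doubling applies to $c$ in $Y_{eq}$ and to $w_\chi$, while $A$ is divided by four at fixed $\Gamma_A$.

### 4.2 Majorana sterile neutrinos

If $\nu$ is a Majorana fermion with $m\ll100$ GeV, as in [5], then (3.4)–(3.6) describe the generation of its helicity asymmetry. Two further effects must be included in that case. The mass allows helicity flips in $\nu\nu$ scattering through $S$ exchange. In addition, Yukawa couplings of order $10^{-7}$ are too small to thermalize the annihilation products. A momentum-dependent treatment is then needed, and we do not claim the bound (3.13) for this variant.

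## 5 Conclusions and outlook

We have shown that resonant CP violation can replace the heavy annihilation product in WB, which settles the question left open in [3]. A single reaction, DM annihilation into two light sterile neutrinos, determines both the DM density and the BAU. The same neutrinos generate the SM neutrino masses.

The model has the fields of minimal helicitogenesis [5] and fewer requirements. No neutrino needs to be heavy, and the sterile mass need not lie below the sphaleron temperature. At the same DM mass of 2 TeV, the couplings fall from 1.5–1.8 to about 0.1. The small parameters are protected by symmetries. Within the BEs, the attainable asymmetry is at least 40 times the observed one at each benchmark.

There are also limitations. The mediator must lie a few per cent above $2m_\chi$, and no symmetry enforces this. The ratio of the DM and baryon densities is accommodated rather than predicted. We have not lowered the DM mass: below about 2 TeV the sphalerons freeze out while the washout is still strong, and the yield falls exponentially.

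Today the annihilation takes place off resonance, with

$$
\sigma v=\frac{g^2\lambda^2m_\chi^2}{8\pi\,(m_S^2-4m_\chi^2)^2}\lesssim4\times10^{-28}\ {\rm cm^3\,s^{-1}}
$$

at the benchmarks, so indirect signals are weak. The more accessible state is the quasi-Dirac neutrino. Its mixing with the SM neutrinos, about $10^{-4}$ here, is far above the ordinary seesaw value and can be probed by searches for muon to electron conversion and by electroweak precision measurements.
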